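\documentclass{amsart}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title[Fluctuations in the planar frog model]{Lower bounds on random and non-random fluctuations in the planar frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that passage times in the frog model on $\Z^2$ have diverging fluctuations. The time needed to wake the frog at $x$ fluctuates by at least a constant times $\sqrt{\log|x|}$, in every direction. Outside a sparse set of sites, its mean exceeds the time constant by at least the same order. At suitable sites both kinds of fluctuations are polynomially large. No assumption on the limit shape is needed. To our knowledge, these are the first diverging lower bounds for the model in dimension greater than one.

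The proof delays a frog by making it repeat its first step, and shows that a linear number of such delays are pivotal for the passage time.
\end{abstract}
\medskip

\section{Introduction}

The frog model, first studied in print by Telcs and Wormald \cite{TW}, describes an infection carried by random walkers. Every site of $\Z^d$ holds one sleeping frog, and at time zero the frog at the origin wakes up. Active frogs perform independent simple random walks in discrete time and wake every frog they land on. Formally, let $(S^y)_{y\in\Z^d}$ be independent simple random walks with $S^y_0=y$, and put $t(y,z)=\inf\{j\ge0: S^y_j=z\}$. A \emph{chain} from $u$ to $v$ is a sequence of distinct sites $u=y_0,y_1,\dots,y_m=v$, and its \emph{time} is $\sum_{i=1}^m t(y_{i-1},y_i)$. The \emph{passage time} $T(u,v)$ is the least time of such a chain, so that the frog at $x$ wakes up at time $T(0,x)$. Passage times satisfy the triangle inequality. Alves, Machado and Popov \cite{AMP} proved a shape theorem: there is a norm $\mu$ on $\R^d$, the \emph{time constant}, with $T(0,x)/\mu(x)\to1$ almost surely as $|x|\to\infty$. Moreover $\mu(x)=\inf_n\E T(0,nx)/n$ for $x\in\Z^d$.

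The error in the shape theorem is the sum of the \emph{random fluctuation} $T(0,x)-\E T(0,x)$ and the \emph{non-random fluctuation}
\[
h(x)=\E T(0,x)-\mu(x)\ge0 .
\]
For $d=2$, the analogy with other growth models suggests the order $|x|^{1/3}$ for both. Existing results bound the fluctuations from above or concern large deviations. Kubota \cite{K} proved concentration at scale $|x|^{1/2+o(1)}$, Can and Nakajima \cite{CN} proved $\Var T(0,x)\le C|x|/\log|x|$, and the upper tail is studied in \cite{CKN2}. As far as we know, the possibility that either kind of fluctuation stays bounded has not been excluded in any dimension $d\ge2$.

For planar first passage percolation the corresponding questions have a long history. Newman and Piza \cite{NP} showed that the variance grows at least logarithmically, and obtained the lower bound $1/8$ for a fluctuation exponent in a direction of curvature. Damron, Hanson, Houdr\'e and Xu \cite{DHHX} upgraded the logarithmic bound to a statement in probability. Auffinger, Damron and Hanson \cite{ADH} related non-random to random fluctuations, assuming that a fluctuation exponent exists. Nakajima \cite{N} proved that the non-random fluctuations are unbounded, and Ha{\ss}ler \cite{H} obtained the lower bound $\sqrt{\log|x|}$ for all $x$, for continuous weights and under a condition on the limit shape. These results do not cover the frog model. It has no independent edge weights that could be shifted, and changing a trajectory usually helps some chains and hurts others.

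\subsection{Main result}

From now on $d=2$.

\begin{maintheorem}
There are constants $c,C>0$ such that the following holds for the frog model on $\Z^2$.
\begin{enumerate}
\item[(i)] For all $x\in\Z^2$ with $|x|\ge C$ and all $a\in\R$,
\[
\PP\Big(|T(0,x)-a|\ge c\sqrt{\log|x|}\Big)\ge c .
\]
In particular, $\Var T(0,x)\ge c^3\log|x|$.
\item[(ii)] For all $x_0\in\Z^2$ and $R\ge2$, all but at most $CR^{23/12}$ of the sites $x$ with $|x-x_0|\le R$ satisfy
\[
\E T(0,x)-\mu(x)\ge c\sqrt{\log R}.
\]
\item[(iii)] For every $\eps>0$ and all sufficiently large $n$,
\[
\max_{|x|\le n}\Var T(0,x)\ge n^{1/4-\eps}
\qquad\text{and}\qquad
\max_{|x|\le n}\big(\E T(0,x)-\mu(x)\big)\ge n^{1/18-\eps}.
\]
\end{enumerate}
\end{maintheorem}

Taking $x_0=0$ in (ii) shows that $h(x)\ge c\sqrt{\log|x|}$ outside a set of density zero. Taking $R=|x_0|^\eps$ shows that $h$ diverges at this rate, up to a constant, at most sites close to any given ray.

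\subsection{Idea of the proof}

One change of a trajectory is monotone: after its first step, a frog can step back and then repeat that step. This uncovers no new site and delays all later discoveries by two time units. We call a site pivotal if such a delay increases the passage time. A geodesic, meaning a chain of least time, cannot keep up the maximal speed $1$, so it has many short stretches on which it loses time. Giving a shortcut to the first frog of such a stretch makes that frog pivotal. This is a modification argument in the style of van den Berg and Kesten \cite{BK}; see \cite{CKN1} for related arguments in the frog model. A covariance inequality of the kind used in \cite{WA,NP} then turns pivotal sites into fluctuations.

For the non-random part we use Nakajima's observation \cite{N} that the defect
\begin{equation}\label{eq:defect}
D=T(0,z)+T(z,X)-T(0,X)\ge0
\quad\text{satisfies}\quad
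\E D\le h(z)+h(X-z)+\mu(z)+\mu(X-z)-\mu(X).
\end{equation}
Ha{\ss}ler \cite{H} bounds such a defect from below by perturbing the weights around the splitting point, with a strength inversely proportional to the distance. The geodesic from $0$ to $X$ avoids the perturbed region by the midpoint estimate of Dembin, Elboim and Peled \cite{DEP}. Our proof of (ii) has the same structure. We know of no midpoint estimate for frogs, and average over $z$ instead. For (iii) we split at two points, so that the middle piece is a geodesic confined to a thin tube, and place this tube where the long geodesic rarely goes.

\subsection{Outlook}

We expect that (ii) holds without exceptional sites and that polynomial lower bounds hold in every direction, but we prove neither. Our argument also gives no divergence for $d\ge3$, where a ball or a tube contains too many sites compared with the length of a geodesic crossing it. Finally, the initial configuration matters. With many frogs per site the infection travels at speed $1$ in some directions \cite{AMP}, and Lemma~\ref{Lem:slack} below cannot hold there.

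\subsection{Notation}

We write $|x|$ for the $\ell_1$ norm, $\|x\|$ for the Euclidean norm, and $\Lambda(k)=\{y\in\Z^2:|y|\le k\}$. The letters $c,C$ denote positive constants that may change from line to line. An event depending on $k$ holds \emph{with overwhelming probability} if its complement has probability $O(k^{-p})$ for every $p$.

The time of a chain from $u$ to $v$ is at least $|u-v|$ and has the same parity as $|u-v|$. Consecutive sites of a chain form a \emph{jump}. Geodesics need not be unique, and $\gamma(u,v)$ denotes a geodesic from $u$ to $v$ with the fewest sites, chosen by a fixed rule. The part of a geodesic between two of its sites $y$ and $z$ is again a geodesic and has time $T(y,z)$.

\section{Some auxiliary results}

We need two estimates of Kubota \cite[Proposition~2.4 and Theorem~1.4]{K}, in the form recorded in \cite[Lemmas~2.1 and~2.2]{CN}.

\begin{lemma}[tail bounds]\label{Lem:tails}
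There are constants $C_0\ge1$ and $\alpha,\beta,A>0$ such that for all $x\in\Z^2\setminus\{0\}$,
\begin{align*}
\PP\big(T(0,x)\ge t\big)&\le e^{-t^\alpha}&&\text{if } t\ge C_0|x|,\\
\PP\big(|T(0,x)-\E T(0,x)|\ge t\sqrt{|x|}\big)&\le e^{-\beta t^\alpha}&&\text{if } (2+\log|x|)^A\le t\le\sqrt{|x|}.
\end{align*}
\end{lemma}

In particular, $\E T(0,x)\le C|x|$. We collect some routine consequences.

\begin{lemma}[regularity in a ball]\label{Lem:regular}
Fix $\eps\in(0,1/8)$. With overwhelming probability as $k\to\infty$,
\begin{enumerate}
\item[(a)] $T(u,v)\le2C_0k$ for all $u,v\in\Lambda(k)$;
\item[(b)] every jump of a geodesic that starts from a site of $\Lambda(k)$ takes time at most $\sqrt k$;
\item[(c)] $|T(u,v)-\E T(u,v)|\le k^{1/2+\eps}$ for all $u,v\in\Lambda(k)$.
\end{enumerate}
Moreover, for all $u,v,z\in\Z^2$ and $k\ge1$,
\begin{equation}\label{eq:length}
\big\|\,\#\big(\gamma(u,v)\cap(z+\Lambda(k))\big)\big\|_{L^2}\le Ck .
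\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:tails} and a union bound, $T^*=\max_{u,v\in\Lambda(k)}T(u,v)$ satisfies $\PP(T^*\ge t)\le Ck^4e^{-t^\alpha}$ for $t\ge2C_0k$. This gives (a) and $\|T^*\|_{L^2}\le Ck$. Each jump takes at least one unit of time, so a geodesic has at most $1+T^*$ sites in $\Lambda(k)$. Translating, we get \eqref{eq:length}.

If a geodesic jumps from $y$ to $z$ in time $s$, then $z=S^y_s$ and $T(y,z)=s$. Hence either $|S^y_s-y|>s/C_0$, or $T(y,z')\ge s$ for some $z'$ with $|z'-y|\le s/C_0$. These events have probability at most $Ce^{-cs}+Cs^2e^{-s^\alpha}$. Summing over $s>\sqrt k$ and $y\in\Lambda(k)$ proves (b).

For (c), apply the second bound of Lemma~\ref{Lem:tails} with $t=k^\eps/2$ when $|u-v|\ge\sqrt k$. For closer pairs, the first bound shows that $T(u,v)$ and its mean are both at most $C\sqrt k$ with overwhelming probability.
\end{proof}

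The next lemma says that geodesics lose time at a positive rate. Given $K$, we call a site $y$ of $\gamma(u,v)$ \emph{slack} if some later site $z$ of $\gamma(u,v)$ satisfies
\[
|z-y|+4\le T(y,z)\le K .
\]
The proof is a union bound over chains, a device also used in \cite{FK}. The plain count of chains of speed $1$ is exactly critical, and we make it subcritical by using that $\gamma(u,v)$ has no superfluous sites.

\begin{lemma}[many slack sites]\label{Lem:slack}
There are $K\in\mathbb N$ and $\delta>0$ such that, with overwhelming probability as $k\to\infty$, for every $v\notin\Lambda(k)$ the geodesic $\gamma(0,v)$ has at least $\delta k$ slack sites in $\Lambda(k)$.
\end{lemma}

\begin{proof}
Let $y_0=0,y_1,\dots,y_m$ be the part of $\gamma(0,v)$ up to its first site outside $\Lambda(k)$. By Lemma~\ref{Lem:regular}(a),(b) for $\Lambda(2k)$, we may assume that $y_m\in\Lambda(2k)$ and that this chain has time at most $C_1k$, where $C_1=4C_0$.

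Let $p_i$ be the word formed by the first $t(y_{i-1},y_i)$ steps of the frog from $y_{i-1}$, and write $|p_i|$ for its length. For $i<m$, the next $|p_{i+1}|$ steps of this frog do not form the word $p_{i+1}$. Otherwise we could remove $y_i$ and obtain a geodesic with fewer sites.

Conversely, fix non-empty words $p_1,\dots,p_m$ whose concatenation, started at $0$, yields distinct sites $y_0,\dots,y_m$. Different indices $i$ involve different frogs. So the probability that each frog $y_{i-1}$ begins with $p_i$, and for $i<m$ does not continue with $p_{i+1}$, is at most
\begin{equation}\label{eq:words}
\frac43\prod_{i=1}^m q(p_i),\qquad q(p)=4^{-|p|}\big(1-4^{-|p|}\big).
\end{equation}

Group the words into consecutive \emph{blocks} of $M$ words, leaving a remainder of fewer than $M$ words. A block is \emph{fast} if its total length exceeds the $\ell_1$ norm of its displacement by at most $2$, and \emph{slow} otherwise. By parity, the excess of a slow block is at least $4$. We bound the probability that there are at most $2\delta k$ slow blocks.

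Since $\sum_{j\ge1}2^{-j}(1-4^{-j})=6/7$, we can fix $\lambda\in(0,1/C_1)$ with
\[
\zeta=\sum_{j\ge1}2^{-j}(1-4^{-j})e^{2\lambda j}<1 .
\]
Put $\theta=\lambda/(2C_1)$. Some $\sigma\in\{\pm1\}^2$ has $\sigma\cdot y_m>k$. Write $\Delta(p)$ for the displacement of a word, and give it the weight
\[
\tilde q(p)=q(p)\,e^{\lambda\sigma\cdot\Delta(p)-\theta|p|}.
\]
The weight of a sequence of words is the product of their weights. For the sequences under consideration $\lambda\sigma\cdot y_m-\theta\sum_i|p_i|\ge\lambda k/2$, and hence
\begin{equation}\label{eq:tilt}
\prod_i q(p_i)\le e^{-\lambda k/2}\prod_i\tilde q(p_i).
\end{equation}
Because $\cosh\lambda\le e^{\lambda^2/2}<e^\theta$, the total weight of all words is at most
\[
Z=\sum_{j\ge0}(e^{-\theta}\cosh\lambda)^j<\infty .
\]

For a fast block there is $\sigma'\in\{\pm1\}^2$ such that at most one of its steps $e$ has $\sigma'\cdot e=-1$. So there are at most $4(1+j)2^j$ fast blocks with prescribed word lengths $j_1,\dots,j_M$, where $j=j_1+\dots+j_M$. Using $1+j\le\lambda^{-1}e^{\lambda j}$ and $\tilde q(p)\le q(p)e^{\lambda|p|}$, we find that the total weight of all fast blocks is at most $4\lambda^{-1}\zeta^M$. Fix $M$ so that this is at most $1/2$.

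A sequence with $n$ slow blocks consists of these blocks, $n+1$ possibly empty runs of fast blocks, and the remainder. The total weight of such sequences is thus at most $Z^{Mn}\cdot2^{n+1}\cdot MZ^M$. If $\delta$ is small enough, the sum of these bounds over $n\le2\delta k$ is at most $Ce^{\lambda k/4}$. By \eqref{eq:words}, \eqref{eq:tilt} and a sum over $\sigma$, the probability of having at most $2\delta k$ slow blocks is at most $Ce^{-\lambda k/4}$.

Finally, let $K=\lceil C_1/\delta\rceil$. At most $\delta k$ blocks have total length greater than $K$. The first site of every other slow block is slack and lies in $\Lambda(k)$.
\end{proof}

We now define delays. Let $e$ be the first step of the frog from $y$, and let $g_y\ge0$ be the number of times that the pair of steps $(-e,e)$ occurs in a row directly after it. Then
\[
\PP(g_y=g)=\tfrac{15}{16}\,16^{-g},
\]
and $g_y$ is independent of the walk obtained by deleting these $2g_y$ steps. We may therefore change $g_y$ while keeping everything else fixed. For a function $f$ of the walks, put
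\[
\nabla_yf=\big(f|_{g_y=1}-f|_{g_y=0}\big)\one\{g_y=0\}.
\]
Raising $g_y$ from $0$ to $1$ keeps $t(y,y+e)=1$ and adds $2$ to $t(y,z)$ for every $z\notin\{y,y+e\}$. The time of each chain thus grows by $0$ or $2$, and $\nabla_yT(u,v)\in\{0,2\}$ by parity. We call $y$ \emph{pivotal} for $(u,v)$ if $\nabla_yT(u,v)=2$. A pivotal site lies on every geodesic from $u$ to $v$.

\begin{lemma}[from slack to pivotal]\label{Lem:pivotal}
For all $u,v,y\in\Z^2$,
\[
\PP\big(y\text{ is pivotal for }(u,v)\big)\ge4^{-K}\,\PP\big(y\text{ is a slack site of }\gamma(u,v)\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be generated by the first step $e$ of the frog from $y$ and by all other walks. Let $T^\circ\ge T$ be the passage time among chains that contain no jump from $y$, except possibly the jump to $y+e$. It is $\mathcal F$-measurable. For $z\notin\{y,y+e\}$, let $p_z$ be the word consisting of $e$ followed by a fixed shortest lattice path from $y+e$ to $z$, so that $|p_z|\le|z-y|+2$. Let $E\in\mathcal F$ be the event that some such $z$ satisfies
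\begin{equation}\label{eq:shortcut}
|p_z|\le K\qquad\text{and}\qquad T^\circ(u,y)+|p_z|+T^\circ(z,v)\le T^\circ(u,v)-2 .
\end{equation}

Suppose that $y$ is slack, with later site $z$. Then $z\ne y+e$, since $T(y,y+e)=1$, and $|p_z|\le T(y,z)-2$. The parts of the geodesic up to $y$ and from $z$ on contain no jump from $y$. Hence
\[
T^\circ(u,y)+|p_z|+T^\circ(z,v)\le T(u,y)+T(y,z)-2+T(z,v)=T(u,v)-2,
\]
and $E$ occurs.

On $E$, choose $z$ as in \eqref{eq:shortcut} in an $\mathcal F$-measurable way. Given $\mathcal F$, the frog from $y$ begins with $p_z$ with probability at least $4^{-K}$. Suppose that it does. Then $g_y=0$, because a shortest path from $y+e$ to $z\notin\{y,y+e\}$ is non-empty, is not the single step $-e$, and does not begin with $(-e,e)$. Also $T(u,v)\le T^\circ(u,v)-2$ by \eqref{eq:shortcut}. Now raise $g_y$ to $1$. The chains admitted in $T^\circ$ keep their times, which are at least $T(u,v)+2$, and all other chains become slower by $2$. So $y$ is pivotal.
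\end{proof}

The last lemma converts pivotal sites into fluctuations. It is a linearized version of the Mermin--Wagner type estimates in \cite{DEP,H}. We allow some delays to decrease the function, because we will apply it to defects.

\begin{lemma}[from pivotal sites to fluctuations]\label{Lem:fluct}
Let $f$ be a real function of the walks, and let $P_y,N_y\subset\{g_y=0\}$ be events with $\nabla_yf\ge2\cdot\one_{P_y}-2\cdot\one_{N_y}$ for all $y$. For finitely supported weights $w_y\ge0$, put
\[
W=\sum_yw_y\one_{P_y},\qquad W'=\sum_yw_y\one_{N_y}.
\]
Suppose that $\E W\ge m>0$, $\|W\|_{L^2}\le\kappa m$ and $\E W'\le m/4$. Then for every $a\in\R$,
\[
\PP\Big(|f-a|>\frac{m}{8\|w\|_2}-2\Big)\ge\frac1{4\kappa^2}.
\]
\end{lemma}

\begin{proof}
The variables $\psi_y=16\cdot\one\{g_y=1\}-\one\{g_y=0\}$ are independent, with mean $0$ and variance less than $16$. Every bounded $F$ satisfies $\E[F\psi_y]=\E\nabla_yF$. Put $s=m/(8\|w\|_2)$, and let $F$ be $f-a$ truncated to $[-s,s]$. By the Cauchy--Schwarz inequality,
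\[
\sum_yw_y\,\E\nabla_yF=\E\Big[F\sum_yw_y\psi_y\Big]\le4s\|w\|_2=\frac m2 .
\]
Let $B=\{|f-a|>s-2\}$. Truncation is non-decreasing and $1$-Lipschitz, and it is the identity on $[-s,s]$. Therefore $\nabla_yF\ge2\cdot\one_{P_y\setminus B}-2\cdot\one_{N_y}$, and
\[
\frac m2\ge2\,\E W-2\,\E[W\one_B]-2\,\E W'\ge2m-2\kappa m\sqrt{\PP(B)}-\frac m2 .
\]
This rearranges to the assertion.
\end{proof}

\section{Proof of main result}

We apply Lemma~\ref{Lem:fluct} with two choices of weights. For (i) and (ii) we take, for a large number $k_0$,
\begin{equation}\label{eq:weights}
w_y=\sum_{k\in\{1,2,4,\dots\},\ k\le k_0}\frac1k\,\one\{y\in\Lambda(k)\}.
\end{equation}
These weights are supported in $\Lambda(k_0)$ and satisfy $w_y\le2/\max(|y|,1)$. Thus $\|w\|_2\le C\sqrt{\log k_0}$ and $\|w\|_1\le Ck_0$.

\medskip
\textbf{Claim 1:} If $k_0$ is large and $|x|>k_0$, then $W=\sum_yw_y\one\{y\text{ is pivotal for }(0,x)\}$ satisfies $\E W\ge c\log k_0$ and $\|W\|_{L^2}\le C\log k_0$.

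\begin{proof}
Let $n_k$ be the number of pivotal sites in $\Lambda(k)$, so that $W=\sum_kn_k/k$. Lemmas~\ref{Lem:slack} and~\ref{Lem:pivotal} give $\E n_k\ge4^{-K}\delta k/2$ for all $k\le k_0$ exceeding a constant. Pivotal sites lie on $\gamma(0,x)$, so $\|n_k\|_{L^2}\le Ck$ by \eqref{eq:length}. Now sum over the dyadic $k\le k_0$.
\end{proof}

\emph{Proof of (i).} Apply Lemma~\ref{Lem:fluct} to $f=T(0,x)$, with $k_0=|x|-1$, with $P_y$ the event that $y$ is pivotal for $(0,x)$, and with $N_y=\emptyset$. By Claim 1 we can take $m=c\log k_0$ and a constant $\kappa$. Then $m/(8\|w\|_2)\ge c\sqrt{\log|x|}$, and (i) follows. \qed

\medskip
For (ii) we may assume that $R$ is large. Let $Q=x_0+\Lambda(R)$ and $r=R^{1/3}$, and use the weights \eqref{eq:weights} with $k_0=R^{1/6}$. For $a\in Q$ and $y\in\Lambda(r)$, define
\[
\phi(a,y)=\mu(a+y)+\mu(a-y)-2\mu(a)\ge0,\qquad
\nu(a,y)=\E\sum_{u\in\gamma(0,2a)}w_{u-(a-y)} .
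\]
Call the pair $(a,y)$ \emph{good} if $|a+y|>k_0$, $\phi(a,y)\le1$ and $\nu(a,y)\le1$.

\medskip
\textbf{Claim 2:} Every good pair satisfies $h(a-y)+h(a+y)\ge c\sqrt{\log R}$. At most $CR^{2-1/6}r^2$ pairs are not good.

\begin{proof}
Let $(a,y)$ be good, and let $D$ be the defect \eqref{eq:defect} with $z=a-y$ and $X=2a$. Let $P_u$ be the event that $u$ is pivotal for $(z,X)$, and $N_u$ the event that $u$ is pivotal for $(0,X)$. Since $\nabla_uT(0,z)\ge0$, we have $\nabla_uD\ge2\cdot\one_{P_u}-2\cdot\one_{N_u}$.

We use the weights $w_{u-z}$. As $|X-z|>k_0$, Claim 1 and translation invariance allow $m=c\log k_0$ and a constant $\kappa$ in Lemma~\ref{Lem:fluct}. Also $\E W'\le\nu(a,y)\le m/4$. The lemma, with centre $0$, shows that $D\ge c\sqrt{\log R}$ with probability at least $c$. Since $D\ge0$, we get $\E D\ge c\sqrt{\log R}$. The first statement now follows from \eqref{eq:defect} and $\phi(a,y)\le1$.

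For the second statement, fix $y$ and put $\partial(a)=\mu(a+y)-\mu(a)$. Then $\phi(a,y)=\partial(a)-\partial(a-y)$ and $|\partial|\le Cr$. In the sum over $a\in Q$, all terms cancel except those indexed by the symmetric difference of $Q$ and $Q-y$, which has at most $CRr$ elements. So $\sum_a\phi(a,y)\le CRr^2$, and at most $CRr^4$ pairs have $\phi>1$.

For fixed $a$, the bound \eqref{eq:length} gives
\[
\sum_{y\in\Lambda(r)}\nu(a,y)\le\|w\|_1\,\E\,\#\big(\gamma(0,2a)\cap(a+\Lambda(2r))\big)\le Ck_0r ,
\]
so at most $CR^2k_0r$ pairs have $\nu>1$. Finally, at most $Ck_0^2r^2$ pairs have $|a+y|\le k_0$. Each of the three counts is at most $CR^{2-1/6}r^2$.
\end{proof}

\emph{Proof of (ii).} Let $G$ be the set of $x\in Q$ with $h(x)<\frac c2\sqrt{\log R}$, where $c$ is the constant of Claim 2. Partition $Q$ into at most $CR^2/r^2$ classes, each of $\ell_1$ diameter at most $2r$ and contained in a coset of $2\Z^2$. By the Cauchy--Schwarz inequality, at least $c(\#G)^2r^2/R^2$ ordered pairs of points of $G$ lie in a common class. Each of them equals $(a-y,a+y)$ for a unique $a\in Q$ and $y\in\Lambda(r)$, and $(a,y)$ is not good by Claim 2. Hence $(\#G)^2\le CR^{4-1/6}$, that is, $\#G\le CR^{23/12}$. \qed

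\medskip
We turn to (iii). Fix $\eps\in(0,1/8)$, let $\ell$ be large, and put $b=\ell^{3/4+\eps}$. Constants may now depend on $\eps$. As in \cite{NP}, we work in a direction of fastest growth, which we define at the finite scale $\ell$. Let
\[
\rho=\min\Big\{\frac{\E T(0,y)}{\|y\|}: y\in\Z^2,\ 0<\|y\|\le\ell\Big\}\in[1,C],
\]
and let $v$ be a minimizer of largest norm. Then $\ell/2<\|v\|\le\ell$, because $\E T(0,2v)\le2\,\E T(0,v)$. Let $U$ be the set of sites within Euclidean distance $b$ of the segment $[0,v]$. Note that $\#U\le C\ell b$.

\medskip
\textbf{Claim 3:} The number $W$ of sites of $U$ that are pivotal for $(0,v)$ satisfies $\E W\ge c_1\ell$ and $\|W\|_{L^2}\le C\ell$, for a constant $c_1>0$.

\begin{proof}
We first show that $\gamma(0,v)\subset U$ with overwhelming probability. By Lemma~\ref{Lem:regular}(a) for $\Lambda(2\ell)$, we may assume that $T(0,v)\le k:=4C_0\ell$. The geodesic then lies in $\Lambda(k)$, and we assume (b) and (c) of that lemma for $\Lambda(k)$. If $y$ precedes $z$ on the geodesic, then
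\begin{equation}\label{eq:lower}
T(y,z)\ge\rho\min(\|z-y\|,\ell)-C\ell^{1/2+\eps}.
\end{equation}
For $\|z-y\|\le\ell$ this follows from (c) and the definition of $\rho$. Otherwise, follow the geodesic from $y$ until it first reaches a site at distance greater than $\ell$ from $y$, and let $z'$ be the preceding site. Then $\ell-\sqrt k\le\|z'-y\|\le\ell$ by (b), and $T(y,z)\ge T(y,z')$, so the first case applies.

On the other hand, $T(0,v)\le\rho\|v\|+C\ell^{1/2+\eps}$ by (c). So \eqref{eq:lower} shows that every site $y$ of the geodesic satisfies
\begin{equation}\label{eq:ellipse}
\min(\|y\|,\ell)+\min(\|v-y\|,\ell)\le\|v\|+C\ell^{1/2+\eps}.
\end{equation}
Suppose that $y\notin U$. Then $\|y\|$ and $\|v-y\|$ are both at least $b$. If one of them is at least $\|v\|$, the left side of \eqref{eq:ellipse} is at least $\|v\|+b$. If not, $y$ projects orthogonally onto the segment, and the left side is at least $(\|v\|^2+4b^2)^{1/2}$. In both cases it is at least $\|v\|+b^2/\ell=\|v\|+\ell^{1/2+2\eps}$, which contradicts \eqref{eq:ellipse} for large $\ell$.

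Since $v\notin\Lambda(\ell/2)$, Lemma~\ref{Lem:slack} now shows that $\gamma(0,v)$ has at least $\delta\ell/2$ slack sites in $U$ with overwhelming probability. Lemma~\ref{Lem:pivotal} gives the lower bound on $\E W$. The upper bound follows from \eqref{eq:length}, because $U\subset\Lambda(2\ell)$.
\end{proof}

We next embed a translate of this geodesic in a much longer passage. Put $N=b^3\ell^\eps=\ell^{9/4+4\eps}$.

\medskip
\textbf{Claim 4:} There are $z,X\in\Z^2$ with $|z|,|X-z-v|\le2N$ such that
\begin{gather}
\mu(z)+\mu(v)+\mu(X-z-v)-\mu(X)\le C\ell^{-\eps/2}\sqrt{\ell/b},\label{eq:cost}\\
\E\,\#\big(\gamma(0,X)\cap(z+U)\big)\le c_1\ell/4.\label{eq:avoid}
\end{gather}

\begin{proof}
By \eqref{eq:length}, there is $C_2$ such that any geodesic with fixed endpoints has, in expectation, at most $C_2\ell$ sites in a given translate of $\Lambda(2\ell)$. Put
\[
J=\lceil4C_2/c_1\rceil,\qquad r=4Jb,\qquad I=\big\lceil\sqrt{N/\ell}\,\big\rceil .
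\]
Let $e=v/\|v\|$, let $e^\perp$ be a unit vector orthogonal to $e$, and put $a_i=Ne+ire^\perp\in\R^2$. Since $\mu$ is Lipschitz,
\[
\sum_{i=1}^I\big(\mu(a_{i+1})+\mu(a_{i-1})-2\mu(a_i)\big)=\mu(a_{I+1})-\mu(a_I)-\mu(a_1)+\mu(a_0)\le Cr .
\]
Choose $a=a_i$, with $1\le i\le I$, whose term is at most $Cr/I$. By convexity,
\[
\mu(a+te^\perp)+\mu(a-te^\perp)-2\mu(a)\le Cr/I\qquad\text{for all }|t|\le r .
\]
The vector $v'=(\|v\|/N)\,a$ is a positive multiple of $a$, and $\|v-v'\|\le\ell Ir/N$. Hence
\[
2\mu(a)+\mu(v)-\mu(2a+v)\le C\ell Ir/N .
\]
Both right-hand sides are at most $Cb\sqrt{\ell/N}=C\ell^{-\eps/2}\sqrt{\ell/b}$.

Let $X$ be a lattice point nearest to $2a+v$. For $1\le j\le J$, let $z_j$ be a lattice point nearest to $a+4jb\,e^\perp$. Rounding changes values of $\mu$ by at most a constant, so adding the last two displays gives \eqref{eq:cost} for every $z=z_j$. The bounds on $|z|$ and $|X-z-v|$ hold because $Ir=o(N)$. The sets $z_j+U$ are disjoint, and for large $\ell$ they all lie in $z_1+\Lambda(2\ell)$. By the choice of $J$, one of them satisfies \eqref{eq:avoid}.
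\end{proof}

\emph{Proof of (iii).} Apply Lemma~\ref{Lem:fluct} to $f=T(0,v)$ with $w=\one_U$ and $N_y=\emptyset$. By Claim 3 we can take $m=c_1\ell$ and a constant $\kappa$. Then
\[
\frac m{8\|w\|_2}\ge c\sqrt{\ell/b}=c\,\ell^{1/8-\eps/2},
\]
so $\Var T(0,v)\ge c\,\ell^{1/4-\eps}$. Choosing $\ell=n/2$ gives the first bound, since $\eps$ is arbitrary.

For the second bound, take $z$ and $X$ from Claim 4 and put
\[
D=T(0,z)+T(z,z+v)+T(z+v,X)-T(0,X)\ge0 .
\]
Let $P_y$ be the event that $y$ is pivotal for $(z,z+v)$, and $N_y$ the event that $y$ is pivotal for $(0,X)$. Delays cannot decrease the first or the third term, so $\nabla_yD\ge2\cdot\one_{P_y}-2\cdot\one_{N_y}$. By Claim 3 and \eqref{eq:avoid}, Lemma~\ref{Lem:fluct} applies with $w=\one_{z+U}$, $m=c_1\ell$ and centre $0$. It gives $\E D\ge c\sqrt{\ell/b}$. On the other hand, $h(X)\ge0$ and \eqref{eq:cost} imply
\[
\E D\le h(z)+h(v)+h(X-z-v)+C\ell^{-\eps/2}\sqrt{\ell/b}.
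\]
For large $\ell$ we conclude that
\[
\max_{|x|\le2N}h(x)\ge c\,\ell^{1/8-\eps/2}.
\]
Choose $\ell$ so that $2N=n$. The resulting exponent $(1/8-\eps/2)/(9/4+4\eps)$ tends to $1/18$ as $\eps\to0$, which completes the proof. \qed

\end{document}
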